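# Odd-even effects in large Bose-Fermi mixtures in a one-dimensional harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ equal-mass bosons and spin-polarized fermions in a one-dimensional harmonic trap, in the limit of strong and equal Bose-Bose and Bose-Fermi repulsion. Calculations with four to six particles have shown pronounced odd-even effects and left open how they fade in larger systems. We answer this question by deriving, with error estimates, the first two terms of the ground-state composition profile at large $N$, for any ratio of the two species. The first term is the known local-density profile, with a mixed core and fermionic wings. The second is an oscillation of size $N^{-1-\mu^2}$, where $\mu<1/2$ is the local fraction of the rarer species. Its amplitude and phase are obtained explicitly. At the trap center its sign is set by the parity of the fermion number if fermions make up less than about 70% of the atoms, and by the parity of the boson number otherwise. We also show that every balanced mixture has two eigenstates with exactly equal boson and fermion densities.

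## I. Introduction

Cold atoms in one dimension can be prepared with a definite particle number and tuned to very strong repulsion [1]. The atoms then line up in a chain, and their ordering is governed by a spin Hamiltonian whose couplings depend on the trap [2,3]. This makes it possible to follow a quantum mixture from a few particles to many.

For Bose-Fermi mixtures, the two ends of this range have been treated separately. For large systems, Imambekov and Demler combined the Bethe ansatz with the local density approximation (LDA) and predicted a mixed core surrounded by fermions [4]. For small systems, Deuretzbacher *et al.* derived the spin chain, identified it as an XX chain in a nonuniform field, and computed densities for up to 17 atoms [5]; see also [6]. Leading-order densities of general inhomogeneous XX chains have recently been obtained by a discrete WKB method [7]. The large-$N$ profiles in these works are smooth and contain no parity dependence.

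Dehkharghani, Bellotti and Zinner [8] solved mixtures of four to six atoms. They found separation in the balanced cases and strong odd-even effects, including a fermion that penetrates the bosonic cloud. They also found "democratic" excited states, in which both species have the same density. They left open how this few-body structure changes with system size.

Here we determine the decay of the odd-even effect for every composition, at every point of the mixed core where the two species are not equally abundant. We prove the profile of Ref. [4] and obtain the next term, which to our knowledge has not been given before. Its exponent varies continuously across the cloud.

The mechanism is that fluctuations of the atomic positions blur a pattern living on the chain. This idea goes back to work on the $U\to\infty$ Hubbard model [9]. Composition-dependent exponents are also known for correlation functions of the homogeneous mixture [4,10].

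Section II introduces the chain and its large-$N$ description. Section III treats the four-body case, states the result for larger systems, and proves it. Section IV concludes.

## II. System and methods

We take $N_b$ bosons and $N_f$ fermions, with $N=N_b+N_f$. In oscillator units,
$$
\mathcal H=\sum_{i}\Big(-\tfrac12\partial_i^2+\tfrac12x_i^2\Big)+g\sum_{i<j}\delta(x_i-x_j).\tag{1}
$$
At $1/g=0$, the wave function in each ordering is proportional to the Slater determinant $\psi$ of the oscillator states $\varphi_0,\dots,\varphi_{N-1}$. We normalize $\psi$ on $x_1<\dots<x_N$. Then $\psi^2$ is the eigenvalue density of the Gaussian unitary ensemble (GUE).

To first order in $1/g$, the orderings are coupled by [2,5]
$$
\mathcal H_{\rm eff}=\frac{N^2}{2}-\frac1g\sum_{j=1}^{N-1}C_j\big(2-\hat n_j-\hat n_{j+1}+\hat X_j\big),\qquad C_j=\int_{x_j=x_{j+1}}|\partial_j\psi|^2 .\tag{2}
$$
Here $\hat n_j=1$ if the $j$th atom is a fermion, and $\hat X_j$ exchanges unlike atoms at $j,j+1$ and annihilates like pairs. The integral is over the $N-1$ remaining ordered coordinates. All results below concern eigenstates of (2). Thus, as in Ref. [8], we take $g\to\infty$ first.

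Put $R=\sqrt{2N}$, $c_j=3\pi C_j/(2NR)$ and $c_0=c_N=0$. A Jordan-Wigner transformation turns (2) into free fermions with one-body matrix proportional to
$$
(Lu)_j=c_{j-1}(u_j-u_{j-1})+c_j(u_j-u_{j+1}).\tag{3}
$$
This tridiagonal matrix has simple eigenvalues $0=\lambda_0<\dots<\lambda_{N-1}$. Since $c_j=c_{N-j}$, the normalized eigenvector $u_m$ has mirror parity $(-1)^m$.

An eigenstate of (2) is a set $S$ of $N_f$ occupied modes, and the ground state is $S=\{0,\dots,N_f-1\}$. The $j$th atom is a fermion with probability
$$
n_j=\sum_{m\in S}u_m(j)^2 .
$$

The total density $\rho(x)$ is that of $N$ ideal fermions, whatever the composition. We therefore study the concentrations $p_\sigma=\rho_\sigma/\rho$, with $\sigma=f,b$. Given that an atom sits at $x$, let $K$ be the number of atoms to its left, and let $\langle\cdot\rangle_x$ be the conditional average. The density formula of Ref. [5] then reads
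$$
p_f(x)=\langle n_{K+1}\rangle_x,\qquad p_b=1-p_f.\tag{4}
$$

For large $N$ we write $h=1/N$, $f=N_f/N$ and $y=x/R$, and define
$$
s(y)=\frac2\pi\int_{-1}^y\sqrt{1-t^2}\,dt,\qquad c(s)=\big[1-y(s)^2\big]^{3/2}.
$$
Outside $|y|<1$ we set $s=0$ or $1$. Site $j$ is at $s_j=(j-\frac12)h$, and bond $j$ is at $jh$. For $0<\lambda<4$, let
$$
\theta(s,\lambda)=2\arcsin\min\Big\{1,\sqrt{\lambda/4c(s)}\Big\},\qquad \Phi(\lambda)=\frac1\pi\int_0^1\theta\,ds.\tag{5}
$$
The action $\Phi$ is smooth, with $\Phi'>0$. The Fermi level is fixed by $\Phi(\lambda_F)=f$, and the *core* is the interval where $4c(s)>\lambda_F$. We define
$$
\nu_f=\frac{\theta(s,\lambda_F)}\pi,\qquad \nu_b=1-\nu_f,\qquad M_\sigma(s)=N\int_0^s\nu_\sigma\,ds'.\tag{6}
$$
The fractions $\nu_\sigma$ are the LDA profile of Ref. [4], and $M_\sigma$ is the LDA number of $\sigma$ atoms to the left of $s$. Inside the core we also need
$$
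w(s)=\frac{\partial\nu_f}{\partial f}=\frac{1}{\pi\Phi'(\lambda_F)\sqrt{\lambda_F(4c(s)-\lambda_F)}},\qquad \tau(s)=\int_0^s w\,ds'.\tag{7}
$$
Here $w=0$ outside the core, so $0<\tau<1$ inside it.

Throughout, $f$ stays in a compact subset of $(0,1)$. The letter $\varepsilon$ denotes an arbitrarily small positive number and $a$ a positive constant. Both may change from line to line.

We first need an error bound for the familiar LDA form of the couplings [3,11].

**Lemma 1.** *The sequence $c_j$ is concave, and $c_j=c(jh)+O(h^{2-\varepsilon})$ uniformly for $jh$ in compact subsets of $(0,1)$.*

*Proof.* We use a Rellich-type boundary identity. Let $\partial=\partial_1+\dots+\partial_j$, and let $\mathcal H_0$ be the noninteracting part of (1). Then
$$
(\mathcal H_0-N^2/2)\,\partial\psi=-(x_1+\dots+x_j)\psi .
$$
Multiply by $\psi$ and apply Green's formula on the ordered sector. The derivative $\partial$ is tangent to every face except $x_j=x_{j+1}$, and that face contributes $C_j$. Hence
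$$
C_j=-\sum_{i\le j}\langle x_i\rangle ,
$$
which is concave in $j$.

Set $y_0=y(jh)$ and $t=Ry_0$, and let $\mathcal N(t)$ count the atoms to the left of $t$. Then
$$
-\sum_{i\le j}x_i=\sum_i(t-x_i)_+-jt-\Delta,\qquad 0\le\Delta\le|\mathcal N(t)-j|\,|x_j-t| .
$$
The rigidity theorem [12] states that $\sup_t|\mathcal N(t)-Ns(t/R)|\le N^\varepsilon$, except with probability smaller than any power of $N$. Therefore $\langle\Delta\rangle=O(N^{\varepsilon-1/2})$.

For the remaining average we follow Ref. [13]. The normalized one-atom density $r(y)$ obeys
$$
\frac{r'''}{16N^2}+(1-y^2)r'+yr=0 .
$$
Let $F=(y_0-y)_+$, with semicircle average $\bar F$. Let $q$ be the solution of $(1-y^2)q'-3yq=F-\bar F$ that is regular at $y=\pm1$. Its third derivative is a bounded function plus a bounded multiple of $\delta(y-y_0)$.

Since $r(y_0)$ is bounded [14], integration by parts gives
$$
\int Fr=\bar F-\frac1{16N^2}\int q'''r=\bar F+O(h^2).
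$$
Finally, $\bar F-y_0s(y_0)=\frac{2}{3\pi}(1-y_0^2)^{3/2}$, which proves the claim. ∎

## III. Mixed species systems

### A. Two bosons and two fermions

For $N=4$ we have $u_0=\frac12(1,1,1,1)$ and $u_1=(\alpha,\gamma,-\gamma,-\alpha)$. The six ground-state amplitudes are the $2\times2$ minors of these vectors. Their moduli are
$$
\tfrac{\alpha-\gamma}2,\quad\tfrac{\alpha+\gamma}2,\quad\alpha,\quad\gamma,\quad\tfrac{\alpha+\gamma}2,\quad\tfrac{\alpha-\gamma}2 .
$$
The values in Ref. [8] have this form, with $\alpha=0.669$ and $\gamma=0.226$.

The two democratic states found there are $S=\{0,2\}$ and $S=\{1,3\}$, and they generalize to every $N$. If all even or all odd modes are filled, the projector on the occupied modes is $(1\pm\Pi)/2$, where $\Pi$ is the mirror reflection.

For even $N$, the diagonal of $\Pi$ vanishes. Hence $n_j=1/2$ and $\rho_f(x)=\rho_b(x)$ exactly, for every balanced mixture in any mirror-symmetric trap. For odd $N$, the same holds on all sites but the central one, which carries a definite species. This explains the nearly democratic five-body state of Ref. [8].

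### B. Larger systems

Let $G$ be the Barnes function. Our main result is the following.

**Theorem.** *Consider the ground state as $N\to\infty$. Let $s=s(x/R)$, and fix $\delta>0$.*

*(i) If $4c(s)\le\lambda_F-\delta$, then $p_b(x)\le e^{-aN}$.*

*(ii) Suppose that $\nu_f(s)$ is at least $\delta$ away from $1/2$ and from $1$. Let $\sigma$ be the species that is rarer at $s$, and let $\mu=\nu_\sigma(s)<1/2$. Then, uniformly in $x$ and $f$,*
$$
\boxed{\;p_\sigma(x)=\mu-\frac{w(s)\,G(2+\mu)\,G(2-\mu)}{2\,[8c(s)]^{\mu^2}\sin\pi\tau(s)}\;\frac{\cos 2\pi M_\sigma(s)+o(1)}{N^{1+\mu^2}}\;}\tag{8}
$$

Every composition thus has a mixed core and exponentially pure fermionic wings. At large $N$, balanced and imbalanced mixtures separate in the same way.

In the core, the composition oscillates with one period per atom of the locally rarer species. The decay exponent lies between $1$ and $5/4$, and it tends to $1$ toward the boundary of the core.

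At the trap center we have $c=1$, $\tau=1/2$ and $M_\sigma=N_\sigma/2$. Equation (8) becomes the odd-even law
$$
p_\sigma(0)=\mu+(-1)^{N_\sigma-1}\,\frac{w(\frac12)\,G(2+\mu)\,G(2-\mu)}{2\cdot 8^{\mu^2}}\;\frac{1+o(1)}{N^{1+\mu^2}} .\tag{9}
$$
The species that is rarer at the center is enhanced there if its total number is odd, and depleted if it is even. That species is the fermions for $f<f_*$ and the bosons for $f>f_*$, where
$$
f_*=\Phi(2)=\frac4{\pi^2}\int_{-1}^1\sqrt{1-y^2}\,\arcsin\min\Big\{1,\frac{(1-y^2)^{-3/4}}{\sqrt2}\Big\}dy\approx0.70 .\tag{10}
$$
For a balanced mixture, Eq. (5) gives $\mu\approx0.34$ at the center, so the effect decays approximately as $N^{-1.12}$.

Although (9) is asymptotic, its sign matches all four ground states of Ref. [8], each of which has $f<f_*$. The two systems with $N_f=2$ expel fermions from the center. The two with $N_f=3$ retain one there.

We prove the theorem by first finding the pattern $n_j$ along the chain and then performing the average (4).

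### C. The pattern along the chain

In the next lemma, $w$ and $M_b$ are evaluated with $\lambda_m$ in place of $\lambda_F$. The proof adapts Langer's uniform approximation to a recurrence; compare Ref. [15].

**Lemma 2.** *Let $m/N$ lie in a compact subset of $(0,1)$. Then*
$$
N\Phi(\lambda_m)=m+\tfrac12+O(h^{1-\varepsilon}).\tag{11}
$$
*At sites where $4c(s_j)-\lambda_m$ is bounded below by a positive constant,*
$$
u_m(j)^2=h\,w(s_j)\big[1+\sin2\pi M_b(s_j)\big]+O(h^{2-\varepsilon}).\tag{12}
$$

*Proof.* By Lemma 1, $N^{-1}\operatorname{Tr}L^k\to\int\lambda^k\,d\Phi$ for every $k$. Hence $\lambda=\lambda_m$ stays in a compact subset of $(0,4)$.

For an eigenvector $u$, set $v_j=(-1)^jc_j(u_{j+1}-u_j)$. Then $v_0=v_N=0$, and
$$
v_{j+1}+v_{j-1}=\Big(\frac\lambda{c_j}-2\Big)v_j,\qquad
\lambda u_j=(-1)^{j-1}(v_{j-1}+v_j),\qquad
\lambda\|u\|^2=\sum_j\frac{v_j^2}{c_j}.\tag{13}
$$
By the oscillation theorem, $v$ changes sign $N-1-m$ times. It is even or odd about $j=N/2$, so it suffices to work slightly beyond the left half of the chain.

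*Approximate solutions.* Define $\kappa(s)$ by $2\cos\kappa=\lambda/c(s)-2$. The function $\kappa^2$ is smooth and has a simple zero at a turning point $s_t<1/2$. To the right of $s_t$, $\kappa=\pi-\theta$. Put
$$
\tfrac23\zeta^{3/2}=\int_{s_t}^s\kappa\,ds',\qquad
Y=\zeta'^{-1/2}\mathrm{Ai}(-h^{-2/3}\zeta),\qquad
V=\frac{\sqrt\pi}{h^{1/6}}\sqrt{\frac{\kappa}{\sin\kappa}}\;Y .
$$
Define $\tilde V$ in the same way with $\mathrm{Bi}$ in place of $\mathrm{Ai}$. We use these functions for $s\ge s_0$, with a fixed $s_0\in(0,s_t)$.

Let $e=(|\zeta|+h^{2/3})^{-1/4}$. Let $\mathcal E=\exp(\frac23N|\zeta|^{3/2})$ for $\zeta<0$, and $\mathcal E=1$ otherwise. Standard Airy bounds give
$$
|V|+h|V'|\lesssim e/\mathcal E,\qquad |\tilde V|+h|\tilde V'|\lesssim e\,\mathcal E,\qquad \sum_je(jh)^2=O(N).
$$

The function $Y$ solves $h^2Y''=-[\kappa^2+O(h^2)]Y$ with smooth coefficients. Integrating this equation over one lattice step gives
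$$
\begin{aligned}
Y(s+h)+Y(s-h)&=2\cos\kappa\;Y-h\kappa'\,\frac{\sin\kappa-\kappa\cos\kappa}{\kappa^2}\,hY'+O(h^2),\\
Y(s+h)-Y(s-h)&=2\,\frac{\sin\kappa}{\kappa}\,hY'+O(h).
\end{aligned}
$$
The errors are relative to $|Y|+h|Y'|$, and all coefficients are smooth through $s_t$. The prefactor $\sqrt{\kappa/\sin\kappa}$ cancels the term containing $\kappa'$.

Thus $V_j=V(jh)$ satisfies the recurrence in (13), with $c(jh)$ in place of $c_j$, up to a residual. This residual is $h^2$ times a combination of $V$ and $hV'$ with coefficients smooth in $(s,\lambda)$. Restoring $c_j$ adds $O(h^{2-\varepsilon})V_j$. The same holds for $\tilde V$, and $|V_j\tilde V_{j+1}-V_{j+1}\tilde V_j|=1+O(h)$.

*The exact solution.* Write
$$
(v_j,v_{j+1})=\alpha_j(V_j,V_{j+1})+\tilde\alpha_j(\tilde V_j,\tilde V_{j+1}).
$$
The residual bounds imply
$$
|\Delta\alpha_j|+\mathcal E^2|\Delta\tilde\alpha_j|\lesssim h^{2-\varepsilon}e^2\big(|\alpha_j|+\mathcal E^2|\tilde\alpha_j|\big).
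$$

Concavity gives $\lambda/c_j-2>2$ for all $jh\le s_0$, so $v$ may be taken positive and increasing there. At $s_0$, $V$ grows and $\tilde V$ decays by a fixed factor per site. Hence $\mathcal E^2|\tilde\alpha|\lesssim\alpha$ at that point.

Since $\mathcal E$ is nonincreasing, Gronwall's inequality gives, after normalization,
$$
v_j=V_j+O(h^{1-\varepsilon})\,e/\mathcal E .\tag{14}
$$
This holds to the right of any fixed point of $(s_0,s_t)$, and $v$ is exponentially small to the left of that point. At a fixed distance to the right of $s_t$, it reads
$$
v_j=(\sin\kappa)^{-1/2}\sin\big[\pi M_b(jh)+\tfrac\pi4\big]+O(h^{1-\varepsilon}).\tag{15}
$$

*Quantization.* For $s>s_t$, the Airy phase advances per site by an amount between $ah^{1/3}$ and $\pi-a$. The error in (14) is much smaller than this, so each Airy zero produces exactly one sign change of $v$. The parity of $v$ and the number of its sign changes then give
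$$
\pi M_b(\tfrac12)+\tfrac\pi4=(N-m)\tfrac\pi2+O(h^{1-\varepsilon}).
$$
As $M_b(\frac12)=N(1-\Phi)/2$, this is (11).

*Normalization.* Let a dot denote $\partial_\lambda$, and put $\Omega_j=V_j\dot V_{j+1}-V_{j+1}\dot V_j$. Each $\lambda$ derivative of $V$, or of its residual, costs a factor $O(N)$. Differentiating the approximate recurrence therefore gives
$$
V_j^2/c(jh)=\Omega_j-\Omega_{j-1}+O(he^2).
$$
At $s_0$, $\Omega$ is exponentially small. At the center, the Airy asymptotics give $\Omega=-\pi\dot M_b(\frac12)+O(1)$. Summing, and using (14) and mirror symmetry, we obtain
$$
\lambda\|u\|^2=\pi N\Phi'(\lambda)+O(N^\varepsilon).
$$

Finally, (15) gives
$$
(v_{j-1}+v_j)^2=\frac{\lambda\,[1+\sin2\pi M_b(s_j)]}{\sqrt{\lambda(4c-\lambda)}}+O(h^{1-\varepsilon}).
$$
Inserting these two results in (13) proves (12). ∎

**Lemma 3.** *Let $n_j^f=n_j$ and $n_j^b=1-n_j$ in the ground state. Uniformly on compact subsets of the core, and for either species,*
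$$
n_j^\sigma=\nu_\sigma(s_j)-\frac{w(s_j)\cos2\pi M_\sigma(s_j)}{2N\sin\pi\tau(s_j)}+O(h^{5/4-\varepsilon}).\tag{16}
$$

*Proof.* We compare with an auxiliary temperature $T=h^{1/4}$. Let $\chi(\lambda)=[1+e^{(\lambda-\lambda_F)/T}]^{-1}$, and let $\mathcal G(\omega)=(L-\lambda_F-i\omega)^{-1}$. Then
$$
\chi(L)_{jj}=\frac12-T\sum_{\omega\in(2\mathbb Z+1)\pi T}\operatorname{Re}\mathcal G_{jj}(\omega).
$$

Extend $L$ to $\mathbb Z$ with zero couplings. Compare it with the uniform chain $L^0$ of coupling $c(s_j)$, whose resolvent is $\mathcal G^0$. By Lemma 1, the couplings on the bond at signed distance $r$ from site $j$ differ by
$$
hc'(s_j)\,r+O(h^2r^2+h^{2-\varepsilon}).
$$
Since $\lambda_F$ is inside the band of $L^0$, we have $|\mathcal G^0_{ij}|\lesssim e^{-a|\omega||i-j|}$ for $|\omega|\le1$.

Now use
$$
\mathcal G=\mathcal G^0-\mathcal G^0\,\delta L\,\mathcal G^0+\mathcal G^0\,\delta L\,\mathcal G\,\delta L\,\mathcal G^0,\qquad \delta L=L-L^0 .
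$$
In the $jj$ entry of the second term, the part linear in $r$ vanishes by reflection about $j$. The rest is $O(h^2|\omega|^{-3}+h^{2-\varepsilon}|\omega|^{-1})$. The third term is $O(h^2\omega^{-4})$, because $\|\mathcal G\|\le1/|\omega|$. For $|\omega|>1$, both terms are $O(h^{2-\varepsilon}\omega^{-2})$. Summing over $\omega$ gives
$$
\chi(L)_{jj}=\chi(L^0)_{jj}+O(h^2T^{-3}).\tag{17}
$$

It remains to evaluate
$$
n_j-\chi(L)_{jj}=\sum_m\big[\mathbb 1_{m<N_f}-\chi(\lambda_m)\big]u_m(j)^2 .
$$
Up to errors smaller than any power of $h$, only $O(N^{1+\varepsilon}T)$ modes near $\lambda_F$ contribute. Put $\lambda(t)=\Phi^{-1}(t/N)$, and define
$$
D(t)=\big[\mathbb 1_{t<N_f}-\chi(\lambda(t))\big]\,h\,w(s_j),\qquad \phi(t)=2\pi M_b(s_j),
$$
with $w$ and $M_b$ evaluated at $\lambda(t)$. Lemma 2 turns the sum into
$$
\sum_mD(m+\tfrac12)\big[1+\sin\phi(m+\tfrac12)\big]+O(Th^{1-\varepsilon}).
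$$
The function $D$ drops by $hw$ at $t=N_f$. Elsewhere it is smooth on the scale $NT$.

By the midpoint rule, the nonoscillating part equals $\nu_f(s_j)-\chi(L^0)_{jj}+O(h^2/T)$.

In the oscillating part, $\phi'=-2\pi\tau$ stays away from $2\pi\mathbb Z$, and $\phi''=O(h)$. Two summations by parts on each side of $N_f$ leave only the contribution of the jump:
$$
\operatorname{Im}\frac{hw\,e^{i\phi}}{2i\sin(\phi'/2)}+O(h^2/T)=\frac{hw\cos2\pi M_b}{2\sin\pi\tau}+O(h^2/T).
$$
Adding (17) proves (16) for bosons. The fermionic form follows from $M_f(s_j)+M_b(s_j)=j-\frac12$. ∎

### D. From the chain to real space

The pattern (16) is of order $1/N$, but the label of the atom at $x$ fluctuates. Define
$$
d=K+\tfrac12-Ns,\qquad Z(\beta)=\langle e^{2\pi i\beta d}\rangle_x .
$$

**Lemma 4.** *Locally uniformly for $|y|<1$ and $|\operatorname{Re}\beta|<1/2$,*
$$
Z(\beta)=G(2+\beta)\,G(2-\beta)\,[8Nc(s)]^{-\beta^2}\,[1+o(1)].\tag{18}
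$$
*Moreover, $\langle d\rangle_x=O(h^{1-\varepsilon})$, and the probability that $|d|>N^\varepsilon$ is smaller than any power of $h$.*

*Proof.* Given an atom at $x$, the other $n=N-1$ atoms form a unitary ensemble with weight $(x'-x)^2e^{-x'^2}$. Thus $Z$ is a ratio of Hankel determinants with one Fisher-Hartwig singularity.

We use Charlier's Theorem 1.1 [16], with Gaussian potential, root exponent $2$ and $t=x/\sqrt{2n}$. It states that, locally uniformly for $|t|<1$ and $|\operatorname{Re}\beta|<1/4$,
$$
\langle e^{2\pi i\beta K}\rangle_x=e^{2\pi i\beta ns(t)+2i\beta\arcsin t}\,\frac{G(2+\beta)G(2-\beta)}{[8n(1-t^2)^{3/2}]^{\beta^2}}\Big[1+O\Big(\frac{\ln n}{n^{1-4|\operatorname{Re}\beta|}}\Big)\Big].
$$
Taylor expansion gives $ns(t)+\frac1\pi\arcsin t=Ns(y)-\frac12+O(h)$. This proves (18) in the narrower strip. Cauchy's formula on a small circle around $\beta=0$ gives the bound on the mean. The values $\beta=\pm i/2\pi$ and Markov's inequality give the tail bound.

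We need the wider strip, which is anticipated in Ref. [16] but not proved there. By Vitali's theorem, it suffices to show that, locally uniformly in that strip,
$$
\ln|Z(\beta)|=-\operatorname{Re}(\beta^2)\ln N+O(1).\tag{19}
$$
We do this by localization, in the spirit of Ref. [17].

*Reduction to a trace.* Let $P$ project on $\varphi_0,\dots,\varphi_{N-1}$. Let $Q$ be the indicator of $(-\infty,x)$, and put $A=QPQ$ and $z=e^{2\pi i\beta}$. Then
$$
\langle z^K\rangle_x=\det[1+(z-1)P_xQP_x],
$$
where $P_x$ projects on the functions in the range of $P$ that vanish at $x$. The eigenvalues of $P_xQP_x$ interlace those of $PQP$.

For $|\operatorname{Re}\beta|<1/2$, the function
$$
\ell(\xi)=\ln|1+(z-1)\xi|-\xi\ln|z|
$$
is smooth on $[0,1]$ and vanishes at both ends. Since $\operatorname{Tr}A=Ns+O(1)$ [14], interlacing gives
$$
\ln|Z|=\operatorname{Tr}\ell(A)+O(1).
$$

*A reference projector.* Regard $s\in(0,1)$ as a coordinate on a circle. Let $P^\circ$ be the projector with kernel $\sin\pi N(s_1-s_2)/\sin\pi(s_1-s_2)$, carried unitarily to $(-R,R)$. Put $A^\circ=QP^\circ Q$.

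The Fisher-Hartwig theorem for Toeplitz determinants [18] states that, locally uniformly for $|\operatorname{Re}\beta|<1/2$ and $0<s<1$,
$$
\det[1+(z-1)A^\circ]=z^{Ns}\,\frac{G(1+\beta)^2G(1-\beta)^2}{(2N\sin\pi s)^{2\beta^2}}\,[1+o(1)].
$$
Hence $\operatorname{Tr}\ell(A^\circ)=-2\operatorname{Re}(\beta^2)\ln N+O(1)$.

*Localization.* The commutators $[P,y]$ and $[P^\circ,e^{2\pi is}]$ have rank two and bounded norm. By Fourier decomposition, the commutators of $P$ and $P^\circ$ with fixed smooth cutoffs therefore have bounded trace norm $\|\cdot\|_1$.

Let $\eta$ be a smooth cutoff in $y$ that equals $1$ near $x/R$ and has small support. We have
$$
A(1-A)=QP(1-Q)PQ,\qquad (1-\eta)QP(1-Q)=(1-\eta)Q[\eta_1,P](1-Q).
$$
Here $\eta_1$ is any smooth step that equals $1$ on the support of $(1-\eta)Q$ and vanishes to the right of $x$. As $\ell(\xi)/\xi(1-\xi)$ is bounded, it follows that
$$
\operatorname{Tr}\ell(A)=\operatorname{Tr}\eta\,\ell(A)+O(1).
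$$
On the circle, $Q$ has two endpoints, and a reflection exchanges them. The same argument therefore gives
$$
\operatorname{Tr}\ell(A^\circ)=2\operatorname{Tr}\eta\,\ell(A^\circ)+O(1).
$$

*Comparison.* On compact subsets of $(-1,1)$, the complete Plancherel-Rotach expansion [19] gives
$$
\sqrt R\,\varphi_{N-k}(Ry)=\operatorname{Re}\big[b_k(y)e^{i\pi Ns(y)}\big],\qquad k=0,1,
$$
up to errors that are smaller than any fixed power of $h$, together with their derivatives. The amplitudes $b_k$ have derivatives bounded uniformly in $N$, and $|\operatorname{Im}b_0\bar b_1|=2/\pi+O(h)$.

Insert this in the Christoffel-Darboux formula for $P$. In the variable $y$, the kernel becomes
$$
[1+O(h)]\,\frac{\sin\pi N[s(y_1)-s(y_2)]}{\pi(y_1-y_2)}+\sum_{\pm,\pm}e^{\pm i\pi Ns(y_1)}\,k_{\pm\pm}(y_1,y_2)\,e^{\pm i\pi Ns(y_2)},
$$
where the $O(h)$ term is a function of $y_1$ and the $k_{\pm\pm}$ are uniformly smooth. The kernel of $P^\circ$ has the same form without the $O(h)$ term.

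Smooth compactly supported kernels have bounded trace norm, the phase factors are unitary, and $h\|P^\circ\|_1=1$. Hence $\|\tilde\eta(P-P^\circ)\tilde\eta\|_1=O(1)$ for any cutoff $\tilde\eta$ supported in $(-1,1)$. Choosing $\tilde\eta=1$ on the support of $\eta$ and using the commutator bounds, we get $\|\eta(A-A^\circ)\|_1=O(1)$.

Duhamel's formula now gives
$$
\|\eta(e^{itA}-e^{itA^\circ})\|_1\le|t|\,\|\eta(A-A^\circ)\|_1+t^2\|[\eta,A]\|_1\lesssim|t|+t^2 .
$$
Integrate this against the Fourier transform of a smooth compactly supported extension of $\ell$. The result is $\operatorname{Tr}\eta\,\ell(A)=\operatorname{Tr}\eta\,\ell(A^\circ)+O(1)$. Thus $\operatorname{Tr}\ell(A)=\frac12\operatorname{Tr}\ell(A^\circ)+O(1)$, which is (19). ∎

**Proof of the theorem.** For (ii), insert (16) in (4), noting that $s_{K+1}=s+hd$. By Lemma 4 we may restrict to $|d|\le N^\varepsilon$, where
$$
\nu_\sigma(s+hd)=\nu_\sigma+\nu_\sigma'\,hd+O(h^{2-\varepsilon}),\qquad M_\sigma(s+hd)=M_\sigma+\nu_\sigma d+O(h^{1-\varepsilon}).
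$$
The linear term in the first expression averages to $O(h^{2-\varepsilon})$. Therefore
$$
p_\sigma(x)=\nu_\sigma-\frac{w}{2N\sin\pi\tau}\operatorname{Re}\big[e^{2\pi iM_\sigma}Z(\nu_\sigma)\big]+O(h^{5/4-\varepsilon}).\tag{20}
$$
Choose $\sigma$ so that $\nu_\sigma=\mu<1/2$, and apply (18). Since $1+\mu^2<5/4$, the remainder is smaller than the oscillating term by a power of $N$. This proves (8).

For (i), take $s<1/2$ by symmetry. By (11), every mode with $m\ge N_f$ has $\lambda_m\ge\lambda_F-o(1)$. On the left wing, wherever $4c_j\le\lambda_F-\delta/4$, the recurrence (13) forces $|v_j|$ to grow by a fixed factor per site.

For a normalized mode, $v$ is bounded. It is therefore exponentially small on the left wing wherever $4c(s_j)\le\lambda_F-\delta/2$. So is $1-n_j=\sum_{m\ge N_f}u_m(j)^2$.

By the determinant formula for $\langle z^K\rangle_x$, the variable $K$ is a sum of independent Bernoulli variables with mean $Ns+O(1)$. Hoeffding's inequality places site $K+1$ in that region, except with exponentially small probability. Equation (4) then gives (i). ∎

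## IV. Conclusion

We have determined how the few-body structure of a strongly repulsive trapped Bose-Fermi mixture fades with particle number. On the scale of the cloud, every composition separates into a mixed core and fermionic wings. The odd-even effect survives as the oscillation (8), whose exponent, amplitude and phase are explicit.

The exponent has a simple origin. The pattern on the chain has amplitude $1/N$, and the label of the atom at a given position has variance close to $\ln N/2\pi^2$. Averaging over this label costs a further factor $N^{-\mu^2}$. On integer labels the wave numbers $2\pi\nu_f$ and $2\pi\nu_b$ are equivalent, but in real space the longer wavelength is damped less. This is why the locally rarer species sets the period, and why the relevant parity changes at $f_*$.

Our derivation takes $g\to\infty$ before $N\to\infty$. It does not give the amplitude at the boundary of the core, or at the isolated points where $\nu_f=1/2$ and the two wavelengths compete. How the exponent changes at finite repulsion remains open.
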